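\documentclass[12pt]{extarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Principal Matroid Determinants\\ and Escaping Critical Points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Matsubara-Heo and Telen on the degree, the factors, the Newton polytope and the zero locus of the principal matroid determinant. Its hardest part says that this polynomial detects the hyperplane sections of a reciprocal linear space whose Euler characteristic, taken in the torus, is not generic. We deduce this from Huh's formula for the number of critical points, using a boundedness argument and one explicit curve. No $D$-modules, characteristic cycles or tropical geometry are used.
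\end{abstract}

\section{Introduction}

The principal $A$-determinant of Gel'fand, Kapranov and Zelevinsky \cite{GKZ} is a product of discriminants indexed by the faces of a polytope. Esterov \cite{Esterov} showed that it detects when a hypersurface in a torus has an atypical Euler characteristic. Matsubara-Heo and Telen \cite{MT} found a counterpart of this theory for realizable matroids. The purpose of this paper is to give a simpler proof of their main theorem.

We first recall the objects involved. Let $T\subset\P^n$ be the dense torus, and let $L\subset\P^n$ be a linear space of dimension $d<n$ which meets $T$. Write $L$ as the projectivized row span of a $(d+1)\times(n+1)$ matrix $A$. The columns $a_0,\dots,a_n$ of $A$ define a matroid $M(L)$ on $[n]=\{0,\dots,n\}$. For $k=1,2$, let $L^{-k}$ be the closure of $\{(y_0^{-k}:\cdots:y_n^{-k}) : y\in L\cap T\}$. The \emph{principal matroid determinant} is
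\[ E_L(z)\,=\,{\rm Res}(L^{-2})\big(A\cdot{\rm diag}(z_0,\dots,z_n)\big), \]
where ${\rm Res}$ is the resultant recalled in Section~\ref{sec:2}. For a nonempty flat $F$ of $M(L)$, let $L_F$ be the projection of $L$ to the coordinates in $F$. The \emph{matroid discriminant} $\Delta_F\in\C[z_i:i\in F]$ is the irreducible equation of the dual variety of $L_F^{-1}$ if that variety is a hypersurface, and it is $1$ otherwise. By convention, $\Delta_{\{i\}}=z_i$ and $\Delta_\emptyset=1$. Finally, put
\[ V_z\,=\,\{x\in L^{-1}\cap T \,:\, z_0x_0+\cdots+z_nx_n=0\}. \]

\begin{theorem}[{\cite[Theorem 1.2]{MT}}]\label{thm:main}
Let $L\subset\P^n$ be a linear space of dimension $d<n$ which lies in no coordinate hyperplane. Let $c(L)$ count the connected components of $M(L)$, and let $\mu(L)=\deg L^{-1}$ be its M\"obius invariant.
\begin{enumerate}
\itemsep0em
\item The degree of $E_L$ is $(d+1)\,2^{d-c(L)+1}\mu(L)$.
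\item The radical of $E_L$ is $\prod_F\Delta_F$, the product being over all flats of $M(L)$.
\item The Newton polytope ${\rm Newt}(E_L)$ is a generalized permutohedron.
\item For every $z\in(\P^n)^\vee$, we have $E_L(z)=0$ if and only if the topological Euler characteristic $\chi(V_z)$ is different from its generic value.
\end{enumerate}
\end{theorem}

\begin{example}[$d=1,\ n=2$]\label{ex:conic}
For the line $L=\{y_0+y_1+y_2=0\}$, the curve $L^{-1}$ is a conic through the three coordinate points, and
\[ E_L\,=\,z_0^2z_1^2z_2^2\,(z_0^2+z_1^2+z_2^2-2z_0z_1-2z_0z_2-2z_1z_2). \]
The set $V_z$ has two points, unless the line defined by $z$ contains a coordinate point or is tangent to the conic.
\end{example}

Most of the difficulty lies in part 4. The proof in \cite[Section 6]{MT} uses the theory developed in \cite{MH} to identify the locus where $\chi(V_z)$ is not generic with the singular locus of a hypergeometric $D$-module. It writes this module as a Fourier transform and applies Brylinski's theorems on monodromic modules. It then computes a characteristic variety using the Riemann--Hilbert correspondence and a limit formula from \cite{FK}.

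Our proof studies the critical points of $\sum_i(z_i/y_i+u_i\log y_i)$, where $y$ ranges over the vectors in the row span of $A$ with nonzero coordinates. These are the solutions of
\begin{equation}\label{eq:crit}
\sum_{i=0}^n\Big(\frac{u_i}{y_i}-\frac{z_i}{y_i^2}\Big)\,a_i\,=\,0 .
\end{equation}
For general $u$, their number determines $\chi(V_z)$ by a theorem of Huh \cite{Huh}, which is also used in \cite{MT}. That number drops at $z$ exactly when solutions for nearby parameters escape from the torus. If $E_L(z)\neq0$, then comparing leading terms in \eqref{eq:crit} shows that no solution escapes. If $E_L(z)=0$, then we write down an escaping solution, which moves along a straight line. For part 3, we replace the tropicalization in \cite[Section 4]{MT} by a limit in a single linear relation. For parts 1 and 2 we keep the route of \cite{MT}, and we include short proofs of its two ingredients: the stratification of Proudfoot and Speyer \cite{PS} and the degree count of Dey, G\"orlach and Kaihnsa \cite{DGK}.

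Detecting a change of Euler characteristic by a loss of critical points is an established idea, see \cite{ABB,MH,TW}. The closest work is that of Goertz, Sturmfels and Telen \cite[Section 2]{GST} in the toric setting. Remark~\ref{rem:toric} explains why the matroid setting needs an additional step. Briand, Kayser and Weigert have refined part 2 by finding the degrees \cite{BKW1} and the exponents \cite{BKW2} of the factors of $E_L$. They quote part 4 from \cite{MT}, and we do not use their results.

The paper is organized as follows. Section~\ref{sec:2} collects general facts about resultants, critical points and fibers of maps. Parts 1--3 of Theorem~\ref{thm:main} are proved in Section~\ref{sec:3}, and part 4 in Section~\ref{sec:4}. Section~\ref{sec:5} records a question suggested by the proof.

\section{Preliminaries on resultants and critical points}\label{sec:2}

Limits and neighborhoods refer to the Euclidean topology. Recall that a constructible set has the same closure in the Euclidean and Zariski topologies. The word \emph{general} means outside a proper Zariski closed subset.

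Let $Z\subset\P^n$ be an irreducible projective variety of dimension $d$. Its \emph{resultant} ${\rm Res}(Z)$ is its Chow form, written in the entries of a $(d+1)\times(n+1)$ matrix $U$. It is homogeneous of degree $(d+1)\deg Z$, and it vanishes at $U$ if and only if $Ux=0$ for some $x\in Z$ \cite[Chapter 3, Section 2]{GKZ}. The statement of Theorem~\ref{thm:main} incorporates the fact that $\deg L^{-1}$ is the M\"obius invariant, that is, the absolute value of the constant term of the characteristic polynomial of $M(L)$ \cite{PS}. Beyond textbook material, the only other result we quote is the following.

\begin{theorem}[{Huh \cite[Theorem 1]{Huh}}]\label{thm:huh}
Let $Y\subset(\C^\times)^{n+1}$ be a smooth, irreducible, closed subvariety of dimension $d$. For general $u\in\C^{n+1}$, the restriction to $Y$ of the form $\sum_i u_i\,{\rm d}y_i/y_i$ has exactly $(-1)^d\chi(Y)$ zeros.
\end{theorem}

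Huh takes $u$ general in $\mathbb{Z}^{n+1}$. This is equivalent, since $\mathbb{Z}^{n+1}$ is Zariski dense and the number of zeros is a constructible function of $u$. The next definition and lemma are standard, compare \cite{Jelonek}.

\begin{definition}
A morphism $\Phi:P\to\C^r$ is \emph{proper at} $b\in\C^r$ if some neighborhood of $b$ has a relatively compact preimage in $P$. Equivalently, every sequence in $P$ whose image tends to $b$ has a subsequence which converges in $P$.
\end{definition}

By the first formulation, the points at which $\Phi$ is not proper form a closed set.

\begin{lemma}\label{lem:count}
Let $\Phi:P\to\C^r$ be a dominant morphism, with $P$ smooth and irreducible of dimension $r$. For every regular value $b$ we have $|\Phi^{-1}(b)|\leq\deg\Phi$, with equality if and only if $\Phi$ is proper at $b$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\C^r$ be a dense Zariski open set over which all fibers have $\deg\Phi$ points. The fiber over $b$ is discrete and algebraic, so it has finitely many points, say $N\geq0$. By the inverse function theorem, these have disjoint, relatively compact open neighborhoods, each mapping bijectively onto the same open ball $B$ around $b$. Let $O$ be the union of these neighborhoods.

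If $\Phi$ is proper at $b$, then all fibers near $b$ lie in $O$, for otherwise a sequence outside $O$ would converge to a point of $\Phi^{-1}(b)$. Hence $\deg\Phi=N$. If $\Phi$ is not proper at $b$, then the open set $\Phi^{-1}(B)\setminus\overline{O}$ is nonempty, so it meets the dense set $\Phi^{-1}(\Omega)$. Hence $\deg\Phi\geq N+1$.
\end{proof}

\section{Factorization, degree and Newton polytope}\label{sec:3}

Let $W\subset\C^{n+1}$ be the row span of $A$, let $W^\perp=\ker A$, and let $W^\circ=W\cap(\C^\times)^{n+1}$. Products, quotients and powers of vectors are taken coordinatewise, and $y_F$ is the restriction of $y$ to the coordinates in $F$. The coordinate functions $y_i$ on $W$ satisfy the same linear relations as the columns $a_i$. In particular, the flats of $M(L)$ are the zero sets $\{i:m_i=0\}$ of the vectors $m\in W$.

Let $X=\overline{\{y^{-1}:y\in W^\circ\}}$ be the affine cone over $L^{-1}$. Squaring maps $L^{-1}$ onto $L^{-2}$, so the vanishing property of the resultant gives
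\begin{equation}\label{eq:EL}
E_L(z)=0\quad\Longleftrightarrow\quad A\,(zx^2)=0\ \text{ for some } x\in X\setminus\{0\}.
\end{equation}
The points of $X$ were described in \cite[Proposition 5]{PS}. Here is a direct argument.

\begin{lemma}\label{lem:strata}
A vector $x\in\C^{n+1}$ with support $F$ lies in $X$ if and only if $F$ is a flat and $x_F=y_F^{-1}$ for some $y\in W$.
\end{lemma}

\begin{proof}
Suppose that $y^{-1}\to x$ along a sequence in $W^\circ$. Then $y_i$ converges for $i\in F$, and $y_j\to\infty$ for $j\notin F$. So no $a_j$ with $j\notin F$ is in the span of $\{a_i:i\in F\}$, which means that $F$ is a flat. Moreover, $x_F^{-1}=\lim y_F$ lies in the projection of $W$ to $\C^F$, since linear subspaces are closed. Conversely, given $F$ and $y$, take $m\in W$ with zero set $F$. Then $(y+m/\eps)^{-1}\to x$ as $\eps\to0$.
\end{proof}

For a nonempty flat $F$, let $D_F\subset\C^F$ be the set of vectors $z_F$ such that
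\begin{equation}\label{eq:DF}
\sum_{i\in F}\frac{z_i}{y_i^2}\,a_i\,=\,0\qquad\text{for some $y\in W$ with $y_i\neq0$ for all $i\in F$.}
\end{equation}
Lemma~\ref{lem:strata} turns \eqref{eq:EL} into
\begin{equation}\label{eq:ELflats}
E_L(z)=0\quad\Longleftrightarrow\quad z_F\in D_F\ \text{ for some nonempty flat } F.
\end{equation}
The tangent space at $y_F^{-1}$ to the cone over $L_F^{-1}$ is $\{m_F/y_F^2:m\in W\}$, and \eqref{eq:DF} says that $z_F$ annihilates it. Thus $\overline{D_F}$ is the affine cone over the dual variety of $L_F^{-1}$, read as $\{0\}$ when that variety is empty. Consequently, $\Delta_F$ is the irreducible equation of $\overline{D_F}$ if this is a hypersurface in $\C^F$, and $\Delta_F=1$ otherwise. This includes the case $|F|=1$.

\begin{lemma}\label{lem:vertex}
For $i\in F$, the standard basis vector $e_i\in\C^F$ does not lie in $\overline{D_F}$.
\end{lemma}

\begin{proof}
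Suppose that $z_F\to e_i$ along a sequence in $D_F$. For each term choose $y$ as in \eqref{eq:DF}, scaled so that $y_i=1$. Pass to a subsequence on which every $y_j$ converges in $\C\cup\{\infty\}$, and let $S=\{j\in F:y_j\to0\}$. Since $y_i=1$, the column $a_i$ is not in the span of $\{a_j:j\in S\}$. So we can fix $m\in W$ with $m_i=1$ and $m_S=0$. By \eqref{eq:DF},
\[ 0\,=\,\sum_{j\in F}\frac{z_j}{y_j^2}\,m_j\,=\,z_i+\sum_{j\in F\setminus(S\cup\{i\})}\frac{z_j}{y_j^2}\,m_j . \]
In the last sum, $z_j\to0$ and $1/y_j$ stays bounded. This contradicts $z_i\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 1--3]
Suppose that $\Delta_F\neq1$. The coefficient of $z_i^{\deg\Delta_F}$ in the homogeneous polynomial $\Delta_F$ is $\Delta_F(e_i)$, which is nonzero for every $i\in F$ by Lemma~\ref{lem:vertex}. Therefore
\begin{equation}\label{eq:simplex}
{\rm Newt}(\Delta_F)\,=\,\deg(\Delta_F)\cdot{\rm Conv}(e_i:i\in F).
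\end{equation}

\emph{Part 2.} The zero locus of $E_L$ is closed, so by \eqref{eq:ELflats} it is the union of the irreducible varieties $\overline{D_F}\times\C^{[n]\setminus F}$. None of these is all of $\C^{n+1}$, by Lemma~\ref{lem:vertex}. Hence $E_L$ is not the zero polynomial, and the components of its zero locus are the members of this union which have codimension one. Their equations are the nonconstant $\Delta_F$. By \eqref{eq:simplex}, no two of these are proportional.

\emph{Part 3.} By part 2, $E_L$ is a constant times a product of powers of the $\Delta_F$. So ${\rm Newt}(E_L)$ is a Minkowski sum of dilates of the simplices \eqref{eq:simplex}. Each of its edges is then parallel to some $e_i-e_j$, that is, it is a generalized permutohedron (compare \cite[Proposition 6.3]{Postnikov}).

\emph{Part 1.} As $E_L$ is a nonzero linear specialization of the resultant, its degree is $(d+1)\deg L^{-2}$. Squaring is a finite map $L^{-1}\to L^{-2}$ which pulls hyperplanes back to quadrics. Its degree $\delta$ thus satisfies $\delta\cdot\deg L^{-2}=2^d\mu(L)$. For general $y\in W^\circ$, the fiber through $y^{-1}$ is indexed by the sign vectors $s\in\{\pm1\}^{n+1}$, up to a global sign, with $sy\in W$. Since $y$ is general, this condition is equivalent to $sW=W$. That holds if and only if $W$ is the direct sum of its intersections with the two eigenspaces of ${\rm diag}(s)$, or equivalently, $s$ is constant on each connected component of $M(L)$. Hence $\delta=2^{c(L)-1}$ and $\deg L^{-2}=2^{d-c(L)+1}\mu(L)$.
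\end{proof}

\section{Euler characteristics and escaping critical points}\label{sec:4}

Equation \eqref{eq:crit} says that the vector $p=u/y-z/y^2$ lies in $W^\perp$. Solving for $u$ leads to the map
\[ \Phi:\ W^\circ\times W^\perp\times\C^{n+1}\longrightarrow\C^{n+1}\times\C^{n+1},\qquad(y,p,z)\longmapsto\Big(z,\ \frac{z}{y}+py\Big). \]
Its fiber over $(z,u)$ is identified with the set of solutions $y\in W^\circ$ of \eqref{eq:crit}. Its source is smooth and irreducible, of the same dimension as its target. The definition of $\Phi$ and the next lemma apply to any subspace $W$ which lies in no coordinate hyperplane, including the whole ambient space.

\begin{lemma}\label{lem:dominant}
The image of $\Phi$ is dense.
\end{lemma}

\begin{proof}
By the theorem on fiber dimensions, it is enough to find a fiber which is a single point. Choose $v\in W^\circ$ and a basis $I$ of the matroid. Let $u$ be the indicator vector of $I$, and let $z=uv$. The columns $a_i$, $i\in I$, are independent, so \eqref{eq:crit} reduces to $y_I=v_I$. Its only solution in $W^\circ$ is $y=v$.
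\end{proof}

We now relate the fibers of $\Phi$ to the number
\[ N(z)\,=\,(-1)^d\big(\chi(L^{-1}\cap T)-\chi(V_z)\big). \]

\begin{proposition}\label{prop:euler}
Fix any $z\in\C^{n+1}$. For general $u$, the point $(z,u)$ is a regular value of $\Phi$ with exactly $N(z)$ preimages.
\end{proposition}

\begin{proof}
By generic smoothness, a general $u$ is a regular value of $(y,p)\mapsto z/y+py$. The Jacobian of $\Phi$ is block triangular, so $(z,u)$ is then a regular value of $\Phi$.

Put $f(y)=\sum_iz_i/y_i$ and $Y=\{v\in W^\circ:f(v)=1\}$. This is a closed subvariety of $(\C^\times)^{n+1}$. Since $f$ is homogeneous of degree $-1$, the value $1$ is a regular value of $f$ on $W^\circ$, and $v\mapsto(v_0^{-1}:\cdots:v_n^{-1})$ is an isomorphism $Y\to(L^{-1}\cap T)\setminus V_z$. So $Y$ is either empty, or smooth and irreducible of dimension $d$, and $(-1)^d\chi(Y)=N(z)$. By Theorem~\ref{thm:huh} (or trivially, if $Y=\emptyset$), the form $\sum_iu_i\,{\rm d}v_i/v_i$ has $N(z)$ zeros on $Y$. By Lagrange multipliers, these are the points $v\in Y$ such that
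\begin{equation}\label{eq:lagrange}
\frac{u}{v}-\lambda\,\frac{z}{v^2}\ \in\ W^\perp\qquad\text{for some }\lambda\in\C.
\end{equation}
Pairing \eqref{eq:lagrange} with $v\in W$ gives $\lambda=\sum_iu_i$, which is nonzero for general $u$. Similarly, if $y$ solves \eqref{eq:crit}, then pairing $u/y-z/y^2\in W^\perp$ with $y$ gives $f(y)=\sum_iu_i$. Hence $y\mapsto v=(\sum_iu_i)\,y$ is a bijection from the solutions of \eqref{eq:crit} to the solutions of \eqref{eq:lagrange} in $Y$.
\end{proof}

In view of Lemma~\ref{lem:count}, it remains to decide where $\Phi$ is proper.

\begin{proposition}\label{prop:proper}
Suppose that $E_L(z^*)\neq0$, and that $\sum_{i\in S}u_i^*\neq0$ for every nonempty $S\subseteq[n]$. Then $\Phi$ is proper at $(z^*,u^*)$.
\end{proposition}

\begin{proof}
Consider a sequence of points $(y,p,z)$ whose images $(z,u)$ tend to $(z^*,u^*)$. We show that both $x=y^{-1}$ and $y$ are bounded.

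If $x$ is unbounded, pass to a subsequence with $\|x\|\to\infty$ and $x/\|x\|\to\xi\in X\setminus\{0\}$. Equation \eqref{eq:crit} reads $A(ux-zx^2)=0$. Dividing by $\|x\|^2$ and taking the limit gives $A(z^*\xi^2)=0$. By \eqref{eq:EL}, this contradicts $E_L(z^*)\neq0$.

If $y$ is unbounded, pass to a subsequence with $\|y\|\to\infty$ and $y/\|y\|\to m\in W\setminus\{0\}$. Let $S$ be the support of $m$. For $i\in S$ we have $y_i\to\infty$ and $m_i\|y\|/y_i\to1$. Since $p\in W^\perp$,
\[ 0\,=\,\|y\|\sum_{i\in S}p_im_i\,=\,\sum_{i\in S}\Big(u_i-\frac{z_i}{y_i}\Big)\frac{m_i\|y\|}{y_i}\ \longrightarrow\ \sum_{i\in S}u_i^* . \]
This contradicts the assumption on $u^*$.

Hence $y$ converges in $W^\circ$ along a subsequence, and then $p=u/y-z/y^2$ converges too.
\end{proof}

\begin{proposition}\label{prop:escape}
If $E_L(z^*)=0$, then there is no $u^*\in\C^{n+1}$ for which $\Phi$ is proper at $(z^*,u^*)$.
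\end{proposition}

\begin{proof}
By \eqref{eq:DF} and \eqref{eq:ELflats}, there are a nonempty flat $F$, with complement $G=[n]\setminus F$, and vectors $v\in W$ and $w\in W^\perp$ such that
\[ v_i\neq0\ \text{ and }\ z_i^*=w_iv_i^2\quad\text{for } i\in F,\qquad w_j=0\quad\text{for } j\in G. \]
Take any $m\in W$ with zero set $F$, any $q\in W^\perp$ and any $u\in\C^{n+1}$. Consider the curve
\begin{equation}\label{eq:curve}
y(\eps)=m+\eps v,\qquad p(\eps)=q-\eps^{-2}w,\qquad z(\eps)=u\,y(\eps)-p(\eps)\,y(\eps)^2 .
\end{equation}
For small $\eps\neq0$ it lies in the source of $\Phi$, and its image is $(z(\eps),u)$. As $\eps\to0$, we have
\begin{align*}
z_i(\eps)&\,=\,z_i^*+\eps u_iv_i-\eps^2q_iv_i^2\ \longrightarrow\ z_i^* &&\text{for } i\in F,\\
z_j(\eps)&\,=\,u_j(m_j+\eps v_j)-q_j(m_j+\eps v_j)^2\ \longrightarrow\ u_jm_j-q_jm_j^2 &&\text{for } j\in G.
\end{align*}
But $y(\eps)\to m$, which is not in $W^\circ$ because $F\neq\emptyset$. So $\Phi$ fails to be proper at every point $(z,u)$ such that
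\begin{equation}\label{eq:limit}
z_F=z_F^*\qquad\text{and}\qquad u_G=\frac{z_G}{m_G}+q_Gm_G\quad\text{for some $m,q$ as above.}
\end{equation}

If $G=\emptyset$, we are done. Otherwise, consider the contraction $W'=\{m_G:m\in W,\ m_F=0\}\subset\C^G$. It lies in no coordinate hyperplane, because $F$ is a flat. By linear duality, its orthogonal complement is $\{q_G:q\in W^\perp\}$. Thus the second condition in \eqref{eq:limit} says precisely that $(z_G,u_G)$ lies in the image of the map $\Phi'$ defined like $\Phi$, with $W'$ in place of $W$. That image is dense by Lemma~\ref{lem:dominant}. So $(z^*,u^*)$ is a limit of points satisfying \eqref{eq:limit}. The claim follows, since the set where $\Phi$ is not proper is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 4]
Given $z$, choose $u$ so general that Proposition~\ref{prop:euler} applies and no nonempty subset of its entries sums to zero. By Lemmas~\ref{lem:count} and~\ref{lem:dominant}, we have $N(z)\leq\deg\Phi$, with equality if and only if $\Phi$ is proper at $(z,u)$. By Propositions~\ref{prop:proper} and~\ref{prop:escape}, this happens if and only if $E_L(z)\neq0$. The numbers $N(z)$ and $\chi(V_z)$ determine each other. So $\chi(V_z)$ takes a single value on the dense open set $\{E_L\neq0\}$, and it takes that value nowhere else.
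\end{proof}

\begin{example}\label{ex:conic2}
In Example~\ref{ex:conic} we have $N(z)=1+|V_z|$, so $\deg\Phi=3$. The tangent line $z^*=(1,1,4)$ corresponds to $F=\{0,1,2\}$, $v=(1,1,-2)$ and $w=(1,1,1)$. With $m=q=0$, the curve \eqref{eq:curve} says that $y=\eps v$ solves \eqref{eq:crit} for $z=z^*+\eps uv$. One of the three critical points falls into the origin as $\eps\to0$.
\end{example}

\begin{remark}\label{rem:toric}
In the toric setting of \cite[Section 2]{GST}, the critical equations cut out a linear section of the toric variety, and for generic parameters all points of that section are critical points. Any solution on the boundary therefore signals a loss. Here, the equations $A(ux-zx^2)=0$ have solutions in $X$ outside the torus for all parameters, for instance $x=0$. One has to show that a solution at infinity is a limit of solutions \emph{in the torus}, and this is the role of Proposition~\ref{prop:escape}. Up to sign, the relation $z=uy-py^2$ already appears in the proof of \cite[Theorem 6.5]{MT}, where its limit as $u\to0$ computes a characteristic variety. Keeping $u$ fixed along \eqref{eq:curve} is what links it directly to the Euler characteristic.
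\end{remark}

\section{A further question}\label{sec:5}

The proof shows that $N(z)$ drops on the zero locus of $E_L$, but it does not measure the drop. The curve \eqref{eq:curve} attaches an escaping solution to each point in a fiber of the map $\Phi'$ of the contraction by $F$. This suggests the following.

\begin{question}
Suppose that $\Delta_F\neq1$, and let $z$ be a general zero of $\Delta_F$. Is $\deg\Phi-N(z)$ equal to $\deg\Phi'$, read as $1$ when $F=[n]$?
\end{question}

For four general lines in $\P^2$, Example~\ref{ex:conic2} would give a drop of $3$ along each coordinate hyperplane, and the drop along $\Delta_{[n]}=0$ would be $1$. Both values agree with the computation at the end of \cite[Section 6]{MT}.

\end{document}
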